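\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\HH{{\mathbb H}}
\newcommand\G{{\mathcal G}}
\newcommand\bt{{\mathbf t}}
\newcommand\del{\partial}
\newcommand\ddb{i\partial\bar\partial}

\begin{document}
\title[]{On the instability of compact pseudo-K\"ahler manifolds\\ with prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pseudo-K\"ahler metric; holomorphic deformation; fundamental group; trivial canonical bundle; twistor space; hyperbolic orbifold}

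\begin{abstract}
Latorre and Ugarte showed, by means of nilmanifolds, that the existence of a pseudo-K\"ahler metric is not stable under small deformations in complex dimension $n\geq 3$. We prove that stability already fails for simply connected manifolds, in every indefinite signature $(p,q)$ with $p+q\geq3$. This range is optimal. If $\max(p,q)\geq 3$, the canonical bundle can also be taken trivial. We then show that every finitely presented group is the fundamental group of a compact pseudo-K\"ahler fourfold, and that stability fails with any prescribed fundamental group when $p\geq4$ and $q\geq 2$. In all these cases, any germ of complex analytic set occurs as the pseudo-K\"ahler locus of a holomorphic family.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

\noindent
Let $X$ be a connected complex manifold of dimension $n$. A \emph{pseudo-K\"ahler} structure on $X$ is a real closed non-degenerate form $F$ of bidegree $(1,1)$. We identify real $(1,1)$-forms with Hermitian forms, and we say that $F$ has \emph{signature} $(p,q)$ if it has $p$ positive and $q$ negative eigenvalues, $p+q=n$. The associated metric then has real signature $(2p,2q)$. The K\"ahler case is $q=0$, the \emph{neutral K\"ahler} case is $p=q$, and replacing $F$ by $-F$ exchanges $p$ and $q$.

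By the theorem of Kodaira and Spencer \cite{KS}, small deformations of a compact K\"ahler manifold are K\"ahler. The indefinite case was studied by Latorre and Ugarte \cite{LU}. They proved stability for surfaces and instability in every dimension $n\geq3$, also for neutral K\"ahler and neutral Calabi-Yau manifolds of even dimension $n\geq 4$. Sufficient cohomological conditions for stability are given in \cite{LU,LU2}. All the unstable examples in \cite{LU} are nilmanifolds, so they are aspherical with nilpotent fundamental group. One may therefore ask whether some assumption on the fundamental group, in the first place simple connectedness, restores the Kodaira-Spencer theorem.

We show that it does not. We construct holomorphic families $\{X_\bt\}$ of compact complex manifolds, over balls of arbitrary dimension, in which $X_0$ is pseudo-K\"ahler of signature $(p,q)$ and no other fibre is pseudo-K\"ahler of any signature. The fibres can be chosen
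\begin{itemize}
\item simply connected, whenever $p,q\geq 1$ and $p+q\geq 3$ (Theorem~\ref{thm-sc});
\item simply connected and with trivial canonical bundle, if moreover $\max(p,q)\geq3$ (Theorem~\ref{thm-sc});
\item with any prescribed finitely presented fundamental group, whenever $\min(p,q)\geq2$ and $\max(p,q)\geq4$ (Theorem~\ref{thm-G}).
\end{itemize}
The first range is exactly the one left by the stability theorems of \cite{KS} and \cite{LU}. For the last statement one needs to know that every finitely presented group is the fundamental group of a compact pseudo-K\"ahler manifold, in contrast with the K\"ahler case. We prove this in complex dimension four (Theorem~\ref{thm-groups}). To our knowledge it was not known in any dimension.

Several earlier constructions are close to ours. Non-K\"ahler complex structures on the product of a curve and a torus go back to Blanchard \cite{Bl}, Calabi \cite{Ca} and Sommese \cite{So}, and their deformations were studied by Catanese \cite{Cat}. We use Kummer-type quotients of such manifolds. The twistor space of hyperbolic $4$-space is symplectic \cite{Re}, and Fine and Panov \cite{FP} described it as a pseudo-K\"ahler manifold and resolved a quotient by central symmetries symplectically. Panov and Petrunin \cite{PP} realized all finitely presented groups by hyperbolic orbifolds. Twistor spaces of these orbifolds yield complex threefolds \cite{PP}, reproving a theorem of Taubes \cite{Ta}, and symplectic $6$-manifolds \cite{FP2} with arbitrary fundamental group. A simply connected non-K\"ahler $6$-manifold which is both complex and symplectic is constructed in \cite{BFM}. These resolutions are not shown to keep the symplectic form of bidegree $(1,1)$, which is what we need here.

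The paper is organized as follows.

In Section~\ref{sec-res} we show that the quotient of a pseudo-K\"ahler manifold by a finite group with stabilizers of order at most two has a pseudo-K\"ahler resolution, provided that the metric is positive-definite normally to the fixed loci.

Section~\ref{sec-fam} contains the main construction. We let the complex structure of a torus vary over a curve in such a way that every fixed locus has positive normal space, although the metric on the torus is indefinite. We compute the fundamental group of the resolved quotient, and we deform it so that every real $(1,1)$-class has zero top power. This settles the simply connected case.

Section~\ref{sec-groups} deals with arbitrary groups. Starting from the three-dimensional theorem of \cite{PP}, we write every finitely presented group as the quotient of a lattice of $\HH^4$ by its central symmetries alone, and we apply the previous construction to the twistor space.

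In Section~\ref{sec-cons} we derive two consequences and list the cases that remain open. In particular, we do not construct Ricci-flat metrics.

\section{Pseudo-K\"ahler resolutions}\label{sec-res}

\noindent
This section adapts to indefinite metrics the usual resolution of K\"ahler orbifolds by blowing up and regularizing potentials. We will repeatedly use that a Hermitian form on $\C^{p+q}$ has signature $(p,q)$ if it is positive-definite on a subspace of dimension $p$ and negative-definite on a subspace of dimension $q$.

\begin{proposition}\label{prop-res}
Let $(Y,F)$ be a compact pseudo-K\"ahler manifold of signature $(p,q)$, and let $\G$ be a finite group of biholomorphisms preserving $F$ whose stabilizers have order at most $2$. Let $\Sigma$ be the submanifold of points with non-trivial stabilizer. Suppose that, for each $y\in\Sigma$, the $(-1)$-eigenspace $N_y\subset T_yY$ of the stabilizer has dimension at least $2$ and $F$ is positive-definite on it. If $\pi\colon\widetilde Y\to Y$ is the blow-up along $\Sigma$, then $X=\widetilde Y/\G$ is a complex manifold admitting a pseudo-K\"ahler structure of signature $(p,q)$.
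\end{proposition}

\begin{proof}
Near a point of the exceptional divisor $\widetilde D$ there are coordinates $(w,z)\in\C^{n-1}\times\C$ in which $\widetilde D=\{z=0\}$ and the stabilizer acts by $z\mapsto -z$. Hence $X$ is smooth, with coordinates $(w,\zeta)$, $\zeta=z^2$, along the image $D$ of $\widetilde D$.

\smallskip
\emph{Step 1: the blow-up.} By invariance, $T_y\Sigma$ and $N_y$ are $F$-orthogonal. So $F$ is non-degenerate on $T_y\Sigma$, with $q$ negative eigenvalues. At a point of $\widetilde D$ given by a line $\ell\subset N_y$, the differential of $\pi$ has image $T_y\Sigma\oplus\ell$ and kernel the tangent space of $\PP(N_y)$. Therefore $\pi^*F$ has exactly $q$ negative eigenvalues at every point of $\widetilde Y$, and its kernel is $\ker d\pi$.

Fix an auxiliary Hermitian metric. Since their number is constant, the negative eigenvalues of $\pi^*F$ define a continuous subbundle $V_-$ of rank $q$. On its orthogonal complement $V_+$ we have $\pi^*F\geq0$, with equality only on $\ker d\pi$. Let $\Theta$ be a $\G$-invariant curvature form of $\mathcal O(-\widetilde D)$ which is positive on the fibres $\PP(N_y)$. By compactness, for small $\varepsilon>0$ the closed invariant form
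$$
\widetilde F=\pi^*F+\varepsilon\,\Theta
$$
is positive on $V_+$ and negative on $V_-$, so it has signature $(p,q)$. Along $\widetilde D$ the vector $\del_z$ is mapped by $d\pi$ to a non-zero vector of $\ell$, so $\widetilde F$ is positive on $\del_z$ for small $\varepsilon$. By invariance $\del_z$ is orthogonal to $T\widetilde D$. Thus $\widetilde F|_{\widetilde D}$ has signature $(p-1,q)$.

\smallskip
\emph{Step 2: a smooth form near $D$.} We regard $\widetilde F$ as a form on $X\setminus D$. Cover $D$ by finitely many charts as above, in which $\widetilde F=\ddb\psi_a$ with $\psi_a(w,z)$ smooth and even in $z$. Then
$$
\psi_a=\psi_a^0+c_a(w)|z|^2+O(|z|^4),\qquad \psi^0_a=A_a(w)+\mathrm{Re}\,(B_a(w)\zeta),\qquad c_a>0 .
$$
Let $\{\chi_a\}$ be a subordinate partition of unity near $D$, smooth on $X$. Let $s$ be a section of $\mathcal O(D)$ defining $D$, fix a Hermitian metric on this bundle, and for a constant $M>0$ put
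$$
\varphi=\sum_a\chi_a(\psi_a-\psi_a^0)-M\|s\|^2,\qquad \theta=\widetilde F-\ddb\varphi .
$$
In each chart $\varphi$ is a smooth function of $(w,z)$ of the form $c(w)|z|^2+O(|z|^4)$, with $c>0$. In the chart of index $a'$, the form $\theta$ has the potential
$$
\sum_a\chi_a(\psi_{a'}-\psi_a+\psi_a^0)+M\|s\|^2 .
$$
This is smooth in $(w,\zeta)$, because $\psi_{a'}-\psi_a$ is pluriharmonic and even in $z$. So $\theta$ is a smooth closed form on a neighbourhood of $D$ in $X$, and $\theta|_D=\widetilde F|_{\widetilde D}$.

At a point of $D$, write $TD=P\oplus Q$, where $\theta$ is positive-definite on $P$ and negative-definite on $Q$. Along $D$, increasing $M$ adds to $\theta$ a positive multiple of $i\,d\zeta\wedge d\bar\zeta$. By compactness we can fix $M$ so that, at each point of $D$, the form $\theta$ is positive-definite on $P\oplus\C\del_\zeta$ for some choice of the chart and of the splitting.

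\smallskip
\emph{Step 3: gluing.} Fix a point of $D$, and extend $P$ and $Q$ as constant subspaces in the coordinates $w$. Off $D$ we set
$$
V_+=P\oplus\C\del_z=P\oplus\C\del_\zeta,\qquad V_-=(Q\oplus\C\del_z)\cap\ker\del\varphi .
$$
Near the chosen point, both $\theta$ and $\widetilde F$ are positive-definite on $V_+$. Since $\del_z\varphi=c\bar z+O(|z|^3)$ and $\del_w\varphi=O(|z|^2)$, the space $V_-$ consists of the vectors $\xi+\mu\,\del_z=\xi+2z\mu\,\del_\zeta$ with $\xi\in Q$ and a uniquely determined $\mu=O(|z|\,|\xi|)$. So $V_-$ tends to $Q$ both on $\widetilde Y$ and on $X$. Hence both $\theta$ and $\widetilde F$ are negative-definite on $V_-$ near the point.

Let $\mathcal U$ be a small neighbourhood of $D$, covered by the neighbourhoods just found, with $\varphi>0$ on $\overline{\mathcal U}\setminus D$. Take $\delta>0$ such that $\{\varphi\leq\delta\}$ is compact in $\mathcal U$. Let $\eta$ be a smooth convex function which is constant on $(-\infty,\delta/2]$ and equal to the identity on $[\delta,\infty)$. The closed form $F'=\theta+\ddb(\eta\circ\varphi)$ equals $\theta$ near $D$ and $\widetilde F$ where $\varphi\geq\delta$, so it extends to a smooth closed form on $X$. On $\mathcal U\setminus D$,
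$$
F'=(1-\eta')\,\theta+\eta'\,\widetilde F+\eta''\,i\,\del\varphi\wedge\bar\del\varphi ,\qquad 0\leq\eta'\leq1,\quad \eta''\geq0 .
$$
This is positive-definite on $V_+$. It is negative-definite on $V_-$, where the last term vanishes. At the points of $D$ we use $P\oplus\C\del_\zeta$ and $Q$ instead. Thus $F'$ has signature $(p,q)$ everywhere.
\end{proof}

\section{Unstable pseudo-K\"ahler manifolds}\label{sec-fam}

\noindent
In this section we construct the holomorphic families and prove instability in the simply connected case. The construction includes an auxiliary factor $Z$, which will carry the fundamental group in Section~\ref{sec-groups}. For simply connected manifolds $Z$ is a point.

\subsection{The construction}\label{sec-constr}

For an integer $r\geq0$, $r\neq1$, let $K$ be the abelian group with generators $\kappa_1,\ldots,\kappa_r$ and relations $\kappa_i^2=1$, $\kappa_1\cdots\kappa_r=1$.

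\begin{definition}\label{def-adm}
An \emph{admissible action} consists of a simply connected pseudo-K\"ahler manifold $(\widehat Z,F_Z)$, a group $\Gamma$ of automorphisms of $(\widehat Z,F_Z)$ acting properly discontinuously with compact quotient, and a homomorphism $\lambda\colon\Gamma\to K$, such that:
\begin{enumerate}
\item[\rm(i)] $\Gamma_0=\ker\lambda$ acts freely;
\item[\rm(ii)] for each $i$, the set $S_i$ of elements of $\lambda^{-1}(\kappa_i)$ having a fixed point is non-empty;
\item[\rm(iii)] at each fixed point of an element of $S_i$, its $(-1)$-eigenspace is non-zero and $F_Z$ is positive-definite on it.
\end{enumerate}
We denote by $N$ the normal subgroup of $\Gamma$ generated by $S_1\cup\cdots\cup S_r$.
\end{definition}

By (i) the elements of $S_i$ are involutions. The group $K=\Gamma/\Gamma_0$ acts on the compact manifold $Z=\widehat Z/\Gamma_0$. Taking a point for $\widehat Z$ and $r=0$ gives the \emph{trivial} admissible action.

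Fix an admissible action, integers $k\geq1$ and $m\geq b\geq1$, and positive integers $a_0,\ldots,a_m$ with
$$
a_0=k+1,\qquad a_1=\cdots=a_b=1 .
$$
Choose polynomials $f_j(x)$ of degree $2a_j$ and points $x_1,\ldots,x_r\in\C$ such that $0$, the $x_i$ and the roots of $f_0\cdots f_m$ are all distinct. Let
$$
\G=K\times\langle g_0\rangle\times\cdots\times\langle g_m\rangle,\qquad g_j^2=1 .
$$
Let $x\colon C\to\PP^1$ be the connected Galois cover with group $\G$ whose local monodromy is $g_j$ at the roots of $f_j$ and $\kappa_i$ at $x_i$, and which is unramified elsewhere. Then $u_j=\sqrt{f_j(x)}$ is a meromorphic function on $C$. Its sign is changed by $g_j$, and it is fixed by the other generators.

Let $T=E_0\times\cdots\times E_m$ be the real torus with factors $E_j=\C/\Z[i]$ and coordinates $z_j$. The element $g_j$ acts on $T$ by $z_j\mapsto-z_j$ and trivially on $Z$, while $K$ acts trivially on $T$. So $\G$ acts diagonally on
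$$
Y=Z\times C\times T .
$$

We next define complex structures on $Y$. For $\bt=(t_1,\ldots,t_k)$ in a small ball $B\subset\C^k$ centred at $0$, put
$$
P_\bt(x)=x^k+t_1x^{k-1}+\cdots+t_k,\qquad
v^\bt=(v^\bt_0,\ldots,v^\bt_b)=\Big(\frac{P_\bt(x)}{u_0},\frac1{u_1},\ldots,\frac1{u_b}\Big),\qquad v=v^0 .
$$
We take $B$ so small that $P_\bt$ and $f_0$ have no common root. All the entries of $v^\bt$ have a simple zero over $x=\infty$. Over a root of $f_j$, $j\leq b$, only $v_j^\bt$ has a pole. Hence $[v^\bt(c)]$ is a holomorphic map $B\times C\to\PP^b$, and
\begin{equation}\label{pole}
[v^\bt(c)]\ \text{ is the $j$-th coordinate point whenever } f_j(x(c))=0,\ j\leq b .
\end{equation}
Using homogeneous coordinates of $[v^\bt(c)]$ and $[v(c)]$, consider the space of constant $1$-forms on $T$
\begin{equation}\label{A}
A_{\bt,c}=\C\sum_{j\leq b}v_j^\bt\,dz_j\ \oplus\ \Big\{\sum_{j\leq b}\xi_j\,d\bar z_j\ \Big|\ \sum_{j\leq b}\xi_jv_j=0\Big\}\ \oplus\ \langle dz_{b+1},\ldots,dz_m\rangle .
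\end{equation}
It has dimension $m+1$ and depends holomorphically on $(\bt,c)$. We have $A_{\bt,c}\cap\overline{A_{\bt,c}}=0$ if $\sum v_j^\bt\bar v_j\neq0$. This holds for $\bt=0$, hence on all of $B\times C$ after shrinking $B$.

We declare the forms in $A_{\bt,c}$, together with the $(1,0)$-forms of $B\times Z\times C$, to be the $(1,0)$-forms of $B\times Y$. This structure is integrable. Indeed, if $\sum(\alpha_jdz_j+\beta_jd\bar z_j)$ is a local holomorphic section of $A$, then the function $\sum(\alpha_jz_j+\beta_j\bar z_j)$ has differential of type $(1,0)$, and such functions complete local coordinates of $B\times Z\times C$ to a chart. We obtain a holomorphic family $\{Y_\bt\}_{\bt\in B}$. The translations of $T$ act holomorphically on it. So does $\G$, because for $j\leq b$ the element $g_j$ changes the signs of $v_j^\bt$, $v_j$ and $z_j$ simultaneously.

The stabilizers of $\G$ on $C$, and hence on $Y$, have order at most $2$. The set $\Sigma\subset Y$ of points with non-trivial stabilizer is the disjoint union of the sets
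\begin{equation}\label{Sigma}
Z\times\{c\}\times\{2z_j=0\}\quad\text{for } f_j(x(c))=0,\qquad\quad Z^{\kappa_i}\times\{c\}\times T\quad\text{for } x(c)=x_i .
\end{equation}
They all have complex codimension at least $2$. Blowing up $B\times\Sigma$ and dividing by $\G$, we get a holomorphic family of compact complex manifolds
$$
X_\bt=\widetilde Y_\bt/\G,\qquad\bt\in B .
$$

\begin{proposition}\label{prop-X0}
If $F_Z$ has signature $(p_0,q_0)$, then $X_0$ admits a pseudo-K\"ahler structure of signature $(p_0+m+2-b,\ q_0+b)$.
\end{proposition}

\begin{proof}
Let $F_T=i\sum_{j=0}^m dz_j\wedge d\bar z_j$. For fixed $c$, make a unitary change from $z_0,\ldots,z_b$ to coordinates $w_0,\ldots,w_b$, with $w_0$ proportional to $\sum v_jz_j$. Then $A_{0,c}$ is spanned by $dw_0,d\bar w_1,\ldots,d\bar w_b,dz_{b+1},\ldots,dz_m$. So $F_T$ has bidegree $(1,1)$ on $Y_0$, and signature $(m+1-b,b)$ on each torus. If $F_C$ is an invariant K\"ahler form on $C$, then $F=F_Z+F_C+F_T$ is a $\G$-invariant pseudo-K\"ahler structure on $Y_0$ of the stated signature.

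At a fixed point of $g_j$, the $(-1)$-eigenspace is the sum of $T_cC$ and the tangent plane of $E_j$. By \eqref{pole} and \eqref{A}, the form $dz_j$ has type $(1,0)$ there, so $F$ is positive-definite on this space. At a fixed point of $\kappa_i$ the same holds by Definition~\ref{def-adm}\,(iii). Now Proposition~\ref{prop-res} applies.
\end{proof}

\subsection{The fundamental group}

We use Armstrong's theorem \cite{Ar}: if a group acts properly discontinuously on a simply connected manifold, then the fundamental group of the orbit space is the quotient of the group by the subgroup generated by the elements having a fixed point.

\begin{proposition}\label{prop-pi}
The fundamental group of $X_\bt$ is isomorphic to $\Gamma/N$.
\end{proposition}

\begin{proof}
The lifts of $\G$ to the universal cover $\widehat C$ form a group $\Phi$, with a surjection $\Phi\to\G$. It is generated by involutions $\delta_y$, one for each branch point $y\in\PP^1$, whose ordered product is $1$. The non-trivial elements of $\Phi$ with a fixed point are the conjugates of the $\delta_y$. Let $\Lambda=\Z[i]^{m+1}$. The lifts of $\G$ to $\widehat Z\times\widehat C\times\C^{m+1}$ form the group $\widehat\G$ of triples
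$$
(\gamma,\delta,\tau)\in\Gamma\times\Phi\times(\Lambda\rtimes\{\pm1\}^{m+1})
$$
such that $\lambda(\gamma)$ and the linear part of $\tau$ are the two components of the image of $\delta$ in $\G$. Blowing up changes neither simple connectedness nor the set of elements having a fixed point. So $\Pi=\pi_1(X_\bt)$ is the quotient of $\widehat\G$ by the subgroup generated by these elements.

If $(\gamma,\delta,\tau)$ has a fixed point, then $\gamma=1$ or $\gamma$ lies in some $S_i$. Hence the first projection induces a surjection $\Pi\to\Gamma/N$.

The kernel of $\widehat\G\to\Phi$ is $\Gamma_0\times\Lambda$. Each $\delta_y$ has the following lifts with a fixed point:
\begin{itemize}
\item $(1,\delta_y,\ z_j\mapsto-z_j+\nu)$ for any $\nu\in\Z[i]$, if $f_j(y)=0$;
\item $(s,\delta_y,\mathrm{id})$ for any $s\in S_i$, if $y=x_i$.
\end{itemize}
Therefore $\Gamma_0\times\Lambda\to\Pi$ is onto. Multiplying two lifts of the same $\delta_y$, we see that $\Lambda$ maps trivially to $\Pi$, and that so does $ss'$ for $s,s'\in S_i$. Fix $s_i\in S_i$. Multiplying one lift of each $\delta_y$, we see that $s_1\cdots s_r$ also maps trivially, for a suitable ordering of the $x_i$. Let $R\subset\Gamma_0\cap N$ be the normal closure in $\Gamma$ of the elements $ss'$ and $s_1\cdots s_r$. Since $\widehat\G\to\Gamma$ is onto, we obtain surjections
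\begin{equation}\label{surj}
\Gamma_0/R\longrightarrow\Pi\longrightarrow\Gamma/N .
\end{equation}
As $K$ is abelian, each $S_i$ is invariant under conjugation, so its image in $\Gamma/R$ is a single central element. These $r$ elements satisfy the defining relations of $K$. Hence $\lambda$ induces an isomorphism $N/R\to K$. It follows that $\Gamma_0\cap N=R$ and $\Gamma_0N=\Gamma$. So the composition \eqref{surj} is an isomorphism, and $\Pi\cong\Gamma/N$.
\end{proof}

\begin{remark}\label{rem-noT}
The torus, the $f_j$ and the $g_j$ can be omitted from the construction. In that case $\G=K$ acts on $Y=Z\times C$. The same two proofs then give a compact pseudo-K\"ahler manifold of signature $(p_0+1,q_0)$ with fundamental group $\Gamma/N$.
\end{remark}

\subsection{Instability of the pseudo-K\"ahler property}

The obstruction on the deformed manifolds is cohomological, so it excludes all signatures at once.

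\begin{proposition}\label{prop-no}
Let $\bt\neq0$ and $n=\dim_\C X_\bt$. Every real closed $(1,1)$-form $F$ on $X_\bt$ satisfies $\int_{X_\bt}F^n=0$. In particular, $X_\bt$ admits no pseudo-K\"ahler structure.
\end{proposition}

\begin{proof}
Let $\pi\colon\widetilde Y_\bt\to Y_\bt$ be the blow-up, and let $D_\nu$ be the exceptional divisors over the components $\Sigma_\nu$ of $\Sigma$. The pull-back of $F$ to $\widetilde Y_\bt$ has class
$$
\alpha=\pi^*\beta+\sum_\nu e_\nu[D_\nu],\qquad e_\nu\in\R,
$$
where $\beta\in H^2(Y;\R)$ is $\G$-invariant. We must show that $\alpha^n=0$.

By invariance under the $g_j$, the restriction of $\beta$ to $T$ is represented by a form $\sigma=i\sum y_j\,dz_j\wedge d\bar z_j$ with constants $y_j\in\R$. For general $c\in C$, the torus $T$ with the complex structure $A_{\bt,c}$ embeds holomorphically in $Y_\bt\setminus\Sigma$. On it, $[\sigma]$ is represented by the pull-back of $F$. Averaging over translations shows that $\sigma$ has bidegree $(1,1)$ there. By \eqref{A}, the vectors
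$$
\xi=v_1\,\del_{z_0}-v_0^\bt\,\del_{z_1},\qquad \xi'=\sum_{j\leq b}v_j\,\del_{\bar z_j}
$$
are annihilated by $A_{\bt,c}$, so they have type $(0,1)$. Hence
$$
0=\sigma(\xi,\xi')=\frac{i}{u_0u_1}\,\big(y_0\,x^k-y_1P_\bt(x)\big)
$$
for general $x$. Since $\bt\neq0$, the polynomials $x^k$ and $P_\bt$ are linearly independent. Thus $y_0=y_1=0$.

Consider now the K\"unneth decomposition of $\beta$. The components in $H^2(E_0)$ and $H^2(E_1)$ vanish, as we have just seen. For $j=0,1$, the element $g_j$ acts by $-1$ on $H^1(E_j)$ and trivially on all the other factors of $Y$ except $C$. So $H^1(E_j)$ can only appear tensored with $H^1(C)$. Therefore
$$
\beta=\beta'+\beta'',\qquad\beta''\in H^1(C)\otimes H^1(E_0\times E_1),
$$
where $\beta'$ is pulled back from $Z\times C\times E_2\times\cdots\times E_m$. Since $(\beta'')^3=0$, every term of $\beta^n$ has degree at most $2$ along the real $4$-torus $E_0\times E_1$. Hence $\beta^n=0$.

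The divisors $D_\nu$ are disjoint, so the remaining terms of $\int\alpha^n$ are multiples of
\begin{equation}\label{exc}
\int_{D_\nu}[D_\nu]^{\,l-1}\,(\pi^*\beta)^{n-l},\qquad l\geq1 .
\end{equation}
By \eqref{Sigma}, we have $\Sigma_\nu=E_j\times\Sigma'_\nu$ as smooth manifolds, for $j=0$ or $j=1$. Translations by $E_j$ are holomorphic and preserve $\Sigma_\nu$, so its complex normal bundle is pulled back from $\Sigma_\nu'$. Thus $D_\nu=E_j\times D_\nu'$, and $[D_\nu]|_{D_\nu}$ is pulled back from $D'_\nu$. The same holds for $\pi^*\beta|_{D_\nu}$, since $\Sigma_\nu$ lies over one point of $C$ and so $\beta''$ vanishes on it. Hence all the integrals \eqref{exc} are zero.
\end{proof}

\subsection{Simply connected manifolds}

We now take the trivial admissible action, and we first look at the canonical bundle.

\begin{proposition}\label{prop-K}
Suppose that the admissible action is trivial and that $a_0+\cdots+a_b=a_{b+1}+\cdots+a_m$. Then the canonical bundle of $X_\bt$ is holomorphically trivial for every $\bt\in B$.
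\end{proposition}

\begin{proof}
Let $\iota_v$ denote contraction with $\sum_{j\leq b}v_j\del_{\bar z_j}$, and put
$$
\Omega=\frac{f_0\cdots f_b}{u_0\cdots u_m}\,dx\wedge\Big(\sum_{j\leq b}v_j^\bt\,dz_j\Big)\wedge\iota_v(d\bar z_0\wedge\cdots\wedge d\bar z_b)\wedge dz_{b+1}\wedge\cdots\wedge dz_m .
$$
Away from the fibres over $\infty$ and over the branch points, this is a closed nowhere vanishing form of bidegree $(n,0)$ on $Y_\bt$. It is $\G$-invariant, because under $g_j$ the sign of $u_j$ in the denominator is compensated by that of $d\bar z_j$ if $j\leq b$, and by that of $dz_j$ if $j>b$.

Over a root of $f_j$, the form $dx/u_j$ is regular and non-zero. If $j\leq b$, the factor $f_j=u_j^2$ cancels the simple poles of $v^\bt$ and $v$. Over $\infty$, the double pole of $dx$ cancels the simple zeros of $v^\bt$ and $v$, and the first factor is regular and non-zero by the hypothesis on the $a_j$. So $\Omega$ is a holomorphic volume form on $Y_\bt$.

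Since $\Sigma$ has codimension $2$, the form $\pi^*\Omega$ vanishes to first order along the exceptional divisor. As $2z\,dz=d\zeta$, it descends to a holomorphic volume form on $X_\bt$.
\end{proof}

\begin{theorem}\label{thm-sc}
Let $p,q\geq1$ with $p+q\geq3$, and let $k\geq1$. There is a holomorphic family $\{X_\bt\}_{\bt\in B}$ of simply connected compact complex manifolds of dimension $p+q$, over a ball $B\subset\C^k$ centred at $0$, such that:
\begin{enumerate}
\item[\rm(i)] $X_0$ admits a pseudo-K\"ahler structure of signature $(p,q)$;
\item[\rm(ii)] $X_\bt$ admits no pseudo-K\"ahler structure for any $\bt\neq0$.
\end{enumerate}
If $\max(p,q)\geq3$, then all the $X_\bt$ can be taken with holomorphically trivial canonical bundle.
\end{theorem}

\begin{proof}
We may assume $p\geq q$, so that $p\geq2$. Take the trivial admissible action, $b=q$ and $m=p+q-2$. Propositions~\ref{prop-X0}, \ref{prop-pi} and~\ref{prop-no} give the first assertion.

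Suppose $p\geq3$. Since the family can be restricted to a linear subspace of $\C^k$, we may assume $k\geq p$. Then $1\leq m-b\leq k+1+b$, so we can choose positive integers $a_{b+1},\ldots,a_m$ with sum $k+1+b=a_0+\cdots+a_b$. Now apply Proposition~\ref{prop-K}.
\end{proof}

\begin{remark}
No such family exists when $pq=0$, by \cite{KS}, or when $p+q=2$, by \cite[Theorem~2.13]{LU}. Note also that $X_0$ admits no K\"ahler metric, again by \cite{KS}.
\end{remark}

\section{Arbitrary fundamental groups}\label{sec-groups}

\noindent
In this section we construct admissible actions for which $\Gamma/N$ is any given finitely presented group. They come from lattices of hyperbolic $4$-space $\HH^4$ acting on its twistor space. Only central symmetries can be used to generate $N$, since a rotation about a plane has indefinite normal spaces in the twistor space.

\subsection{Lattices modulo their central symmetries}

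We recall some standard facts \cite{Cox,Da}. The $600$-cell is a flag triangulation of $S^3$ whose vertices are the elements of the binary icosahedral group $2I$. Two vertices are adjacent when their distance is $\pi/5$. The link of a vertex is an icosahedron, and the link of an edge is a pentagon. The reflection group $W$ of the right-angled $120$-cell in $\HH^4$ is generated by involutions $s_u$, $u\in2I$, with the only further relations that $s_u$ and $s_{u'}$ commute when $u$ and $u'$ are adjacent.

For a simplex $\sigma$ we write $s_\sigma=\prod_{u\in\sigma}s_u$. Every non-trivial element of finite order of $W$ is conjugate to some $s_\sigma$. It is a central symmetry of $\HH^4$ exactly when $\sigma$ is a tetrahedron. We denote by $W^+$ the orientation preserving subgroup of $W$.

Let $L$ be the set of the $12$ neighbours of the vertex $1$, and let $U$ be the set of the remaining vertices other than $1$. The subgroup $W_L$ generated by the $s_l$, $l\in L$, is the reflection group of the right-angled dodecahedron in $\HH^3$. Let $D_\infty$ be the free product of two groups $\langle\epsilon_0\rangle$ and $\langle\epsilon_1\rangle$ of order two. No vertex of $U$ is adjacent to $1$, so there is a surjective homomorphism
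$$
\rho\colon W\to W_L\times D_\infty,\qquad s_l\mapsto (s_l,1)\ \ (l\in L),\quad s_1\mapsto(1,\epsilon_0),\quad s_u\mapsto(1,\epsilon_1)\ \ (u\in U).
$$

\begin{lemma}\label{lem-rho}
The kernel of $\rho$ is the normal closure of the elements $s_\sigma$, where $\sigma$ runs over the tetrahedra with all their vertices in $U$. Moreover, each simplex $\tau\subset L$ has the form $\sigma\cap L$ for some tetrahedron $\sigma\subset L\cup U$.
\end{lemma}

\begin{proof}
We first claim that a vertex $u$ at distance $\theta\in(\pi/5,\pi)$ from $-1$ spans a tetrahedron with three vertices strictly closer to $-1$. The directions from $u$ to its neighbours form a regular icosahedron in the unit sphere of $T_uS^3$, with edges of length $\arccos(1/\sqrt5)$. The direction towards $-1$ lies in some face, so it is within this angle of the three vertices of that face. By the spherical law of cosines, the distance $\theta'$ from $-1$ to any of the corresponding neighbours satisfies
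$$
\cos\theta'\geq\cos\tfrac\pi5\,\cos\theta+\tfrac1{\sqrt5}\sin\tfrac\pi5\,\sin\theta>\cos\theta .
$$
The last inequality is equivalent to $\cot\theta<\frac1{\sqrt5}\cot\frac\pi{10}=\cot\frac\pi5$, which proves the claim. If $u\in L\cup U$, the three closer vertices lie in $U$.

We now work modulo the normal closure $N_0$ in the statement, which is contained in $\ker\rho$. Let $u$ be a neighbour of $-1$, and let $c_1,\ldots,c_5\in U$ be the link of the edge $\{-1,u\}$, in cyclic order. Then $s_{-1}s_u\equiv s_{c_i}s_{c_{i+1}}$ for all $i$. Multiplying the five relations gives $(s_{-1}s_u)^5\equiv1$, so $s_u\equiv s_{-1}$. By the claim and induction on the distance, $s_u\equiv s_{-1}$ for all $u\in U$. Each $l\in L$ has a neighbour in $U$, so this common class commutes with $W_L$, and so does $s_1$. Hence the generators of $W/N_0$ satisfy the relations of $W_L\times D_\infty$, and $N_0=\ker\rho$.

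For the last assertion, the case of a vertex is the claim. A triangle of $L$ lies in two tetrahedra, and the one not containing $1$ has its fourth vertex in $U$. The link of an edge of $L$ consists of $1$, two vertices of $L$ adjacent to $1$, and two adjacent vertices of $U$.
\end{proof}

For a group $H$, let $\mathrm{Tor}\,H$ be the subgroup generated by the elements of finite order. We will use the following theorem of Panov and Petrunin \cite[Theorem~1.4]{PP}. \emph{For every finitely presented group $G$ there is a subgroup $H\subset W_L$ of finite index with $\pi_1(\HH^3/H)\cong G$, such that each point stabilizer of $H$ either preserves the orientation or is generated by a central symmetry of $\HH^3$.} By Armstrong's theorem, $\pi_1(\HH^3/H)=H/\mathrm{Tor}\,H$.

\begin{proposition}\label{prop-lattice}
For every finitely presented group $G$ there is a subgroup $\Gamma\subset W^+$ of finite index, containing $\ker\rho$, whose quotient by the subgroup $N$ generated by its central symmetries is isomorphic to $G$.
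\end{proposition}

\begin{proof}
Apply the theorem above to $G\times(\Z/3)^2$. The resulting subgroup contains a central symmetry $h_0$ of $\HH^3$. Otherwise its orbit space would be a closed $3$-manifold, and the fundamental group of a $3$-manifold cannot contain $(\Z/3)^2$, as its finite subgroups have periodic cohomology (see \cite{Ep}). Let $H$ be the preimage of $G$ in this subgroup. It contains all the torsion, so $h_0\in H$ and $H/\mathrm{Tor}\,H\cong G$.

Put $\Gamma=W^+\cap\rho^{-1}(H\times D_\infty)$. By Lemma~\ref{lem-rho}, $\ker\rho\subset N$. The group $\rho(\Gamma)$ consists of the pairs in $H\times D_\infty$ whose entries have word lengths of the same parity. Its projection to $H$ is onto, with kernel generated by $(1,\epsilon_0\epsilon_1)$.

Write $h_0=ws_\tau w^{-1}$, with $w\in W_L$ and $\tau\subset L$ a triangle. Let $\sigma_0,\sigma_1$ be the two tetrahedra containing $\tau$. The central symmetries $ws_{\sigma_0}w^{-1}$ and $ws_{\sigma_1}w^{-1}$ lie in $\Gamma$, and their images are $(h_0,\epsilon_0)$ and $(h_0,\epsilon_1)$. So $(1,\epsilon_0\epsilon_1)\in\rho(N)$. Consequently $\Gamma/N$ is the quotient of $H$ by the image of $N$.

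This image is contained in $\mathrm{Tor}\,H$. Conversely, a non-trivial torsion element of $H$ has the form $ws_\tau w^{-1}$, with $w\in W_L$ and $\tau\subset L$ a simplex. Let $\sigma$ be the tetrahedron given by Lemma~\ref{lem-rho}. Then $ws_\sigma w^{-1}$ is a central symmetry in $\Gamma$ which maps to the given element. Hence $\Gamma/N\cong H/\mathrm{Tor}\,H\cong G$.
\end{proof}

\subsection{The action on the twistor space}

We use the quaternionic description of the twistor space of $\HH^4$ given in \cite[Section~2.3.2]{FP}. Let
$$
h(\xi)=|\xi_1|^2+|\xi_2|^2-|\xi_3|^2-|\xi_4|^2,\qquad \widehat Z=\{[\xi]\in\PP^3\mid h(\xi)>0\},\qquad F_Z=-\ddb\log h .
$$
The group $\mathrm{Isom}^+(\HH^4)=\mathrm{Sp}(1,1)/\{\pm1\}$ acts transitively on $\widehat Z$ by biholomorphisms preserving $F_Z$, and $\widehat Z$ is an equivariant $\PP^1$-bundle over $\HH^4$. In particular $\widehat Z$ is simply connected.

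At $[1:0:0:0]$, the form $F_Z$ is negative in the direction $\xi_2$ and positive in the directions $\xi_3,\xi_4$, so it has signature $(2,1)$. Every central symmetry is conjugate to $\mathrm{diag}(1,1,-1,-1)$. Its fixed locus in $\widehat Z$ is the line $\xi_3=\xi_4=0$, and $F_Z$ is positive-definite on its $(-1)$-eigenspaces.

\begin{proposition}\label{prop-adm}
For every finitely presented group $G$ there is an admissible action on $(\widehat Z,F_Z)$ with $\Gamma/N\cong G$.
\end{proposition}

\begin{proof}
Take $\Gamma$ as in Proposition~\ref{prop-lattice}. Colour the vertices of the $600$-cell by the five left cosets of the binary tetrahedral group $2T\subset 2I$. If $u,u'$ are adjacent, then $u^{-1}u'$ has order $10$ and does not lie in $2T$. So adjacent vertices have different colours.

Let $\lambda\colon W\to(\Z/2)^5$ send $s_u$ to the basis vector $e_i$ given by the colour $i$ of $u$. It maps $W^+$ to the subgroup $K$ of vectors of even weight. This subgroup has order $16$ and is generated by the five vectors $\kappa_i=\sum_{j\neq i}e_j$, whose sum is zero. So it is the group of Section~\ref{sec-constr} for $r=5$.

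The weight of $\lambda(s_\sigma)$ is the number of vertices of $\sigma$. Hence $\Gamma\cap\ker\lambda$ is torsion-free and acts freely on $\widehat Z$. Moreover, $S_1\cup\cdots\cup S_5$ is exactly the set of central symmetries in $\Gamma$. This gives (i) and (iii) in Definition~\ref{def-adm}, and it shows that the two definitions of $N$ agree.

It remains to check (ii). Conjugation by $2T$ fixes the vertex $-1$ and permutes the four non-trivial cosets transitively. Left translations act transitively on the vertices and permute the colours. So, for each vertex $u$ and each colour $i$ other than that of $u$, some tetrahedron containing $u$ omits the colour $i$. Apply this to $-1$ and to one of its neighbours. For each $i$ we find a tetrahedron $\sigma\subset U$ with $\lambda(s_\sigma)=\kappa_i$, and $s_\sigma\in\ker\rho\subset\Gamma$.
\end{proof}

\subsection{Existence and instability}

Combining the previous results we obtain the following two theorems.

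\begin{theorem}\label{thm-groups}
Every finitely presented group is the fundamental group of a compact pseudo-K\"ahler manifold of complex dimension $4$. More generally, it occurs in every signature $(p,q)$ with $p,q\geq1$ and $\max(p,q)\geq3$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-adm} and Remark~\ref{rem-noT} give signature $(3,1)$. For the other signatures, take products with copies of $(\PP^1,\pm F_{\rm FS})$, where $F_{\rm FS}$ is the Fubini-Study form, and change the overall sign if necessary.
\end{proof}

\begin{theorem}\label{thm-G}
Let $G$ be a finitely presented group, let $\min(p,q)\geq2$ and $\max(p,q)\geq4$, and let $k\geq1$. There is a holomorphic family $\{X_\bt\}_{\bt\in B}$ of compact complex manifolds of dimension $p+q$ with fundamental group $G$, over a ball $B\subset\C^k$ centred at $0$, such that:
\begin{enumerate}
\item[\rm(i)] $X_0$ admits a pseudo-K\"ahler structure of signature $(p,q)$;
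\item[\rm(ii)] $X_\bt$ admits no pseudo-K\"ahler structure for any $\bt\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $p\geq4$ and $q\geq2$. Use the admissible action of Proposition~\ref{prop-adm}, for which $(p_0,q_0)=(2,1)$, together with $b=q-1$ and $m=p+q-5$. Then $m\geq b\geq1$, and the result follows from Propositions~\ref{prop-X0}, \ref{prop-pi} and~\ref{prop-no}.
\end{proof}

\section{Consequences and open cases}\label{sec-cons}

\noindent
We first observe that the set of pseudo-K\"ahler fibres of a family can be any complex analytic germ.

\begin{corollary}
Let $(V,0)\subset(\C^d,0)$ be a germ of complex analytic set. In each of the cases of Theorems~\ref{thm-sc} and~\ref{thm-G}, there is a holomorphic family over a neighbourhood of $0\in\C^d$ whose pseudo-K\"ahler fibres are exactly those over $V$.
\end{corollary}

\begin{proof}
Write $V=\phi^{-1}(0)$ for a holomorphic germ $\phi\colon(\C^d,0)\to(\C^k,0)$, and pull the family back by $\phi$.
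\end{proof}

Following \cite{LU}, a complex manifold is \emph{pseudo-Hermitian-symplectic} if it has a symplectic form with non-degenerate $(1,1)$-component. Small deformations of a compact pseudo-K\"ahler manifold have this property \cite[Proposition~4.5]{LU}. Applying this to $X_\bt$ for small $\bt\neq0$, we strengthen the answer given in \cite[Proposition~4.6]{LU} to the indefinite version of the Streets-Tian question.

\begin{corollary}
There are compact pseudo-Hermitian-symplectic manifolds with no pseudo-K\"ahler structure which are simply connected, in every dimension $n\geq3$, and which have any prescribed finitely presented fundamental group, in every dimension $n\geq6$.
\end{corollary}

For neutral K\"ahler manifolds of even complex dimension $n$, our results give instability for simply connected manifolds if $n\geq4$, for simply connected manifolds with trivial canonical bundle if $n\geq6$, and for every finitely presented fundamental group if $n\geq8$.

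The following questions are not settled here.
\begin{itemize}
\item Does Theorem~\ref{thm-G} hold in all the signatures of Theorem~\ref{thm-sc}? We do not know whether every finitely presented group is the fundamental group of a compact pseudo-K\"ahler threefold.
\item Are there unstable simply connected examples with trivial canonical bundle in signatures $(2,1)$ and $(2,2)$?
\item Is there an unstable simply connected neutral Calabi-Yau manifold? The volume forms of Proposition~\ref{prop-K} are holomorphic, but we do not claim that they are parallel for any pseudo-K\"ahler metric.
\end{itemize}

\end{document}
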